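\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{xspace,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\lcsk}{\mathrm{LCS}_{k}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\HD}{d_H}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\kApproxLCS}{\textsf{LCS with Approximately $k$ Mismatches}\xspace}
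\newcommand{\CP}{\textsf{Correlated Pair}\xspace}

\title{Longest common substring with approximately $k$~mismatches: Below the hashing exponent, in linear space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two strings of length $n$, we look for a pair of substrings that differ in at most $(1+\eps)k$ positions and are at least as long as every pair differing in at most $k$ positions. Gourdel, Kociumaka, Radoszewski, and Starikovskaya solved this problem in $n^{1+1/(1+2\eps)+o(1)}$ time and space over constant alphabets, and in $\tOh(n^{1+1/(1+\eps)})$ time and linear space over general ones. We give one algorithm that improves on both. It runs in linear space over general alphabets, its exponent is at most $1+1/(1+2\eps)$ for every $\eps$, and it is strictly smaller for every $\eps<1/2$. At $\eps=0.1$ the two earlier exponents are $1.833$ and $1.909$, while ours is at most $1.796$. The exponent $1+1/(1+2\eps)$ is the limit of data-dependent hashing, and algebraic methods were known to beat it in the worst case only for sufficiently small $\eps$. Beating it for some $\eps\ge1/2$ would give a faster algorithm for the light bulb problem.
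\end{abstract}

\section{Introduction}\label{sec:intro}
Two related biological sequences tend to share long fragments, but mutations make the copies inexact. This motivates the quantity $\lcsk(X,Y)$: the largest $\ell$ for which some length-$\ell$ substrings of $X$ and $Y$ are at Hamming distance $\HD$ at most $k$.

For strings of length $n$, this value can be computed in $\Oh(n^2)$ time~\cite{FGKU15}, and in $n\log^{\Oh(1)}n$ time when $k$ is constant~\cite{TAA16,CKPR21}. For logarithmic $k$, a strongly subquadratic algorithm would refute the Orthogonal Vectors conjecture, by a reduction of Kociumaka, Radoszewski, and Starikovskaya~\cite{KRS19}. They therefore studied the following relaxation.

\begin{problem}[\kApproxLCS]\label{pr:lcs}
Fix a constant $\eps>0$. The input consists of an integer $k$ and strings $X,Y$ with at most $n$ letters each. The output is a substring of $X$ that has at least $\lcsk(X,Y)$ letters and is within Hamming distance $(1+\eps)k$ of a substring of $Y$.
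\end{problem}

Gourdel, Kociumaka, Radoszewski, and Starikovskaya~\cite[Theorem~2]{GKRS20} gave two algorithms for it. The first takes $n^{1+1/(1+2\eps)+o(1)}$ time and space and assumes a constant alphabet. The second takes $\Oh(n^{1+1/(1+\eps)}\log^3n)$ time and $\Oh(n)$ space over any alphabet. The exponent $1+1/(1+2\eps)$ is inherited from the near neighbour structure of Andoni and Razenshteyn~\cite{AR15} and is optimal for data-dependent locality-sensitive hashing~\cite{AR16}. We call it the \emph{hashing exponent}.

The first algorithm can use any approximate closest pair routine in place of~\cite{AR15}. Following Valiant~\cite{Val15}, Alman, Chan, and Williams~\cite{ACW16,ACW20} gave such a routine with running time $n^{2-\Omega(\eps^{1/3}/\log^{2/3}(1/\eps))}$. This beats the hashing exponent once $\eps$ is below a small unspecified constant. We are not aware of a better worst-case bound for any larger $\eps$. Our result is the following.

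\begin{theorem}\label{th:main}
There is a function $\gamma$ such that, for all constants $\eps,\delta>0$ and alphabets of arbitrary size, \kApproxLCS can be solved with high probability in $\Oh(n^{\gamma(\eps)+\delta})$ time and $\Oh(n)$ space, where:
\begin{enumerate}[1)]
\item $\gamma(\eps)\le 1+1/(1+2\eps)$ for every $\eps>0$;
\item $\gamma(\eps)<1+1/(1+2\eps)$ for every $\eps<1/2$, and the bounds of Table~\ref{tb:intro} hold;
\item $\gamma(\eps)\le 2-\Omega(\eps^{1/3}/\log^{2/3}(1/\eps))$ as $\eps\to0$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & Space & Alphabet & $\eps=0.01$ & $\eps=0.05$ & $\eps=0.1$ & $\eps=0.2$\\
\hline
\cite{GKRS20}, second & linear & any & 1.990 & 1.952 & 1.909 & 1.833\\
\cite{GKRS20}, first & as time & constant & 1.980 & 1.909 & 1.833 & 1.714\\
Theorem~\ref{th:main} & linear & any & \textbf{1.937} & \textbf{1.856} & \textbf{1.796} & \textbf{1.703}\\
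\hline
\end{tabular}
\caption{Exponents of the running times. The last row gives upper bounds on $\gamma(\eps)$.}
\label{tb:intro}
\end{table}

For every $\eps$, we thus save a polynomial factor in time over the second algorithm of~\cite{GKRS20} and a polynomial factor in space over the first. For $\eps<1/2$ we are also polynomially faster than the first. Item~3 matches the order of the saving in~\cite{ACW20}, in linear space, and does not improve it. The threshold $1/2$ and the table use the recent matrix multiplication bounds~\cite{OAI26,Uzn26}. With the older bound $\omega<2.372$~\cite{ADVXXZ25}, the strict inequality still holds for all $\eps\le0.36$ (Remark~\ref{rem:omega}). Unlike the second algorithm of~\cite{GKRS20}, ours is not meant to be practical.

The proof plays two methods against each other. Data-dependent hashing is slowest when the typical distance between substrings barely exceeds $(1+\eps)k$. Then, after recentring, the sketches of distant substrings have inner products at most slightly above zero. This suits the polynomial method, except that very negative inner products create too much noise. Further hashing makes such pairs exponentially rare, so the polynomial is allowed to grow exponentially on the negative side. Laguerre polynomials make good use of this freedom.

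For $\eps\ge1/2$ we do not go below the hashing exponent, and there is an obstacle to doing so. In the \emph{light bulb problem}, we receive $N$ uniformly random binary strings of length $C\log N$, for a large constant $C$. They are independent, except for one pair that agrees in each position independently with probability $(1+\rho)/2$. The task is to find this pair.

\begin{fact}\label{fact:bulb}
If \kApproxLCS can be solved in $\Oh(n^{e})$ time for a given $\eps$, then the light bulb problem can be solved in $\tOh(N^{e})$ time for every constant $\rho>\eps/(1+\eps)$.
\end{fact}

The best exponent we know for the light bulb problem is the minimum of $2/(1+\rho)$~\cite{Dub10} and $2\omega/3\le3/2$~\cite{KKK18}. At $\rho=\eps/(1+\eps)$ the former equals the hashing exponent, which is at most $3/2$ exactly when $\eps\ge1/2$. Hence the range in item~2 cannot be extended without progress even on random instances.

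\subparagraph*{Related work.}
Recentring dense clusters is the idea behind data-dependent hashing~\cite{AINR14,AR15}, and trees of spherical filters~\cite{BDGL16} were combined with it in~\cite{ALRW17}. Section~\ref{sec:radius} is an offline, depth-first variant of that construction which stops early. The near-linear-space structure of~\cite{ALRW17} itself would give the exponent $1+(1+2\eps)/(1+\eps)^2$, which is worse than both bounds of~\cite{GKRS20}.

Amplifying inner products by a polynomial and summing vectors in groups is due to Valiant~\cite{Val15}. Computing the group sums of tensor squares by matrix multiplication is due to Karppa, Kaski, and Kohonen~\cite{KKK18}. Alman, Chan, and Williams~\cite{ACW16,ACW20} combine a Chebyshev polynomial with a random test that discards very distant pairs, and item~3 uses their choice of polynomial. Alman and Zhang~\cite{AZ23} mix hashing with bilinear algorithms in a different way, for the light bulb problem. Our contribution is to join the data-dependent and algebraic methods on worst-case inputs, through a weighted analysis of the noise.

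The lower bound in~\cite{GKRS20} assumes the Strong Exponential Time Hypothesis, whose refutation has been announced~\cite{OAI26b}. The underlying reduction~\cite{Rub18} starts from Orthogonal Vectors, and that conjecture remains open; see~\cite{Chu26}.

\section{Preliminaries}\label{sec:prelim}
As in~\cite{GKRS20}, letters are integers of size $n^{\Oh(1)}$ and space is measured in words. \emph{With high probability} means with probability $1-n^{-C}$ for a constant $C$ of our choice. The notation $\tOh$ hides factors polynomial in $\log n$ and in the dimension $d$, which will be $\Oh(\log n)$. We omit the rounding of powers of $n$ to integers. As is usual for spherical hashing, we describe the geometric routines with real arithmetic and Gaussian samples. Storing polylogarithmically many bits per number instead affects only factors hidden in $\tOh$.

\subparagraph*{Spherical filters.}
For $0<q<1$, a \emph{$q$-filter} is a standard Gaussian vector $v\in\R^d$. A unit vector $x$ \emph{passes} it if $\ip vx\ge\lambda$, where $\lambda=\sqrt{2\ln(1/q)}$. The following estimates are standard.

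\begin{lemma}\label{lm:filter}
Fix $\rho\in(0,1)$. There is an integer $L(q)=q^{-2/(1+\rho)-o(1)}$, as $q\to0$, such that for all unit vectors $x,y$ with $\ip xy=z$:
\begin{enumerate}[1)]
\item $x$ passes a $q$-filter with probability at most $q$;
\item both pass with probability at most $q^{2/(1+z)}$ (read as $0$ if $z=-1$);
\item if $z\ge\rho$, then both pass with probability at least $2/L(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U=\ip v{x+y}/2$ and $V=\ip v{x-y}/2$. These are independent centred Gaussians with variances $(1+z)/2$ and $(1-z)/2$, and both vectors pass exactly when $U\ge\lambda+|V|$. A standard Gaussian exceeds $t\ge0$ with probability at most $\exp(-t^2/2)$, which gives the first two claims. For $z\ge\rho$, both pass with probability at least $\Pr[|V|\le1]\cdot\Pr[U\ge\lambda+1]\ge\exp(-\lambda^2/(1+\rho)-\Oh(\lambda))$.
\end{proof}

\subparagraph*{Dimension reduction.}
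For a real polynomial $Q$, let $\norm Q_1$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. The next lemma sketches tensor powers one factor at a time, an idea from~\cite{AKK20}.

\begin{lemma}\label{lm:features}
Let $P$ consist of at most $2n$ unit vectors in $\R^d$, and let $Q$ have degree at most $t=\Oh(\log n)$ and $\norm Q_1\le M$, where $t\ge 1$ and $1\le M\le n$. There are random maps $\varphi,\varphi':\R^d\to\R^w$ with $w=\tOh(M^2)$, which can be drawn and evaluated in $\tOh(M^2)$ time, such that with high probability $|\ip{\varphi(x)}{\varphi'(y)}-Q(\ip xy)|\le1$ for all $x,y\in P$.
\end{lemma}
\begin{proof}
Put $\eta=1/(2tM)$. For a power of two $D$, let $\Pi:\R^D\to\R^{w_0}$ flip the signs of the coordinates at random, apply the orthonormal Walsh--Hadamard transform, and keep $w_0$ random coordinates scaled by $\sqrt{D/w_0}$ (cf.~\cite{AC09}). By Hoeffding's inequality, with high probability all entries of the transform of a fixed vector $u$ are $\Oh(\norm u\sqrt{\log(nD)/D})$. A second application shows that, for $w_0=\Theta(\eta^{-2}\log^3(nD))$ and fixed $u,u'$, with high probability $|\ip{\Pi u}{\Pi u'}-\ip u{u'}|\le\eta\norm u\norm{u'}$. We take $w_0d\le D<2w_0d$, so $w_0=\tOh(M^2)$.

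Let $v_0(x)$ be a fixed unit vector and $v_j(x)=\Pi_j(v_{j-1}(x)\otimes x)$, where the $\Pi_j$ are independent copies of $\Pi$. We claim that $|\ip{v_j(x)}{v_j(y)}-\ip xy^j|\le2j\eta$ for all $j\le t$ and $x,y\in P$. Indeed, the claim for $j-1$ gives $\norm{v_{j-1}(x)}^2\le2$, so $\Pi_j$ adds an error of at most $2\eta$. If $Q(z)=\sum_jc_jz^j$, let $\varphi(x)$ be the concatenation of the vectors $c_jv_j(x)$, and $\varphi'(y)$ that of the vectors $v_j(y)$. The total error is at most $2t\eta M=1$.
\end{proof}

\subparagraph*{Matrix multiplication.}
We use the bound $\omega\le9/4$ of OpenAI and its rectangular extension by Uzna\'nski; see also the exposition~\cite{ABZ26}.

\begin{theorem}[\cite{OAI26,Uzn26}]\label{th:mm}
For all constants $b\in[\frac12,1]$ and $\delta>0$, an $N\times N^b$ matrix and an $N^b\times N$ matrix over a field of characteristic zero can be multiplied with $\Oh(N^{1+b+1/(4b)+\delta})$ operations.
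\end{theorem}

Any such bound is attained by recursing on a bilinear algorithm of constant size. Run depth-first, the recursion stores $\Oh(N^2)$ numbers.

\subparagraph*{Sampling.}
Suppose that $N$ numbers in $[0,1]$ have sum $S$, and let $u>0$. By the Chernoff bound, $\Oh((1+N/u)\log n)$ random samples give, with high probability, an estimate $\hat S$ with $|\hat S-S|\le(S+u)/2$. Then $\tilde S=2\hat S+u$ satisfies
\begin{equation}\label{eq:sampling}
S\le\tilde S\le4(S+u).
\end{equation}

\section{\texorpdfstring{\kApproxLCS}{LCS with approximately k mismatches}}\label{sec:main}
This section gives the algorithm of Theorem~\ref{th:main}. It reduces the string problem to a geometric one.

\begin{problem}[$(\rho,\tau)$-\CP]\label{pr:cp}
Fix constants $0\le\tau<\rho<1$. The input consists of lists $A,B$ of at most $n$ unit vectors in $\R^d$. A pair $(x,y)\in A\times B$ is \emph{close} if $\ip xy\ge\rho$, \emph{acceptable} if $\ip xy\ge\tau$, and \emph{far} if $\ip xy<\tau$. An algorithm may output only acceptable pairs. If a close pair exists, it must output a pair with probability at least $1/2$.
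\end{problem}

Outputs can be verified, so repetition amplifies any constant success probability. For the same reason an expected time bound can be made worst-case, by aborting slow runs and repeating.

Let $E(\rho,\tau)\le2$ be the infimum of all $e$ such that Problem~\ref{pr:cp} can be solved in $\tOh(n^e)$ time and $\tOh(n)$ space. The function in Theorem~\ref{th:main} is
\begin{equation}\label{eq:gamma}
\gamma(\eps)=\inf\Big\{\max\Big\{\frac2{1+\rho},\,E(\rho,\tau)\Big\}\;:\;0\le\tau<\rho<1,\ \ \frac{1-\tau}{1-\rho}<1+\eps\Big\}.
\end{equation}

We first turn substrings into points. The sketch is that of Kushilevitz, Ostrovsky, and Rabani~\cite{KOR00}, computed by convolutions as in~\cite{KRS19}.

\begin{lemma}\label{lm:sketch}
Let $1<c<1+\eps$ be a constant and let $k,\ell\ge1$. There is a random map $\sk$ from length-$\ell$ strings to vectors of norm $\Oh(1)$ in $\R^d$, where $d=\Oh(\log n)$, such that with high probability all length-$\ell$ substrings $S_1$ of $X$ and $S_2$ of $Y$ satisfy:
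\begin{enumerate}[1)]
\item if $\HD(S_1,S_2)\le k$, then $\norm{\sk(S_1)-\sk(S_2)}^2\le1$;
\item if $\HD(S_1,S_2)>(1+\eps)k$, then $\norm{\sk(S_1)-\sk(S_2)}^2>c$.
\end{enumerate}
One coordinate of all these sketches can be computed in $\Oh(n\log n)$ time and $\Oh(n)$ space.
\end{lemma}
\begin{proof}
Let $\eta>0$ be a small constant and $p=\eta/((1+\eps)k)$. Let $\pi$ map letters to $\{0,1\}$ by a random $\mathbb F_2$-linear form in their bits. Include each position of $[1,\ell]$ in a set $I$ independently with probability $p$, and put $\chi(S)=(-1)^{\sum_{i\in I}\pi(S[i])}$. One convolution per string evaluates $\chi$ on all its length-$\ell$ substrings.

Let $\Delta=\HD(S_1,S_2)$, and let $\Delta_\pi\in[0,\Delta]$ count the mismatches that survive $\pi$. Then $\Ex\Delta_\pi=\Delta/2$ and $\Ex[\chi(S_1)\chi(S_2)]=\Ex(1-2p)^{\Delta_\pi}$. Bernoulli's inequality and convexity give
\[1-p\Delta\le\Ex[\chi(S_1)\chi(S_2)]\le\tfrac12\big(1+(1-2p)^\Delta\big).\]
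The expectation is thus at least $1-\eta/(1+\eps)$ in the first case and at most $\frac12(1+\exp(-2\eta))\le1-\eta+\eta^2$ in the second.

Form unit vectors from $d=\Theta(\eta^{-4}\log n)$ independent copies of $\chi/\sqrt d$. With high probability, each inner product deviates from its expectation by less than $\eta^2$. The squared distances are then at most $2\eta/(1+\eps)+2\eta^2$ in the first case and greater than $2\eta-4\eta^2$ in the second. The ratio of these values tends to $1+\eps$ as $\eta\to0$, so it remains to fix $\eta$ and rescale.
\end{proof}

The next statement turns the sketches into instances of \CP, with $\rho$ of our choice. A smaller $\rho$ makes the reduction more expensive.

\begin{theorem}\label{th:radius}
Fix constants $0\le\tau<\rho<1$, $c>\frac{1-\tau}{1-\rho}$, and $e>\max\{\frac2{1+\rho},E(\rho,\tau)\}$. Let $A,B$ be lists of at most $n$ points of norm $\Oh(1)$ in $\R^d$. If some pair in $A\times B$ has squared distance at most $1$, then a pair with squared distance at most $c$ can be found with high probability in $\tOh(n^e)$ time and $\tOh(n)$ space.
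\end{theorem}

To solve \CP, we hash the points into buckets of about $m$ points and then add them up in groups of about $s$. This requires a suitable polynomial.

\begin{definition}\label{def:feasible}
Let $\mu,\sigma$ be constants with $0<3\sigma\le\mu$ and $\mu-\sigma\le\frac12$. Put $m=n^\mu$, $s=n^\sigma$, and $\theta=2(1-\mu)/(1+\tau)$. The pair $(\mu,\sigma)$ is \emph{feasible} for $(\rho,\tau)$ if, for all large $n$, one can compute in polylogarithmic time a polynomial $Q$ of degree $\Oh(\log n)$ such that:
\begin{enumerate}[(Q1)]
\item $\norm Q_1^8\le ms$;
\item $Q(z)^2\ge4s$ for all $z\in[\rho,1]$;
\item $\min\{Q(z)^4,s^2\}\le n^{\theta(\tau-z)}$ for all $z\in[-1,\tau]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:sphere}
Let $h=2(1+\tau)/(1+\rho)$. Then $E(\rho,\tau)\le h$. If $(\mu,\sigma)$ is feasible for $(\rho,\tau)$, then also $E(\rho,\tau)\le\max\{e_1,e_2\}$, where
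\begin{equation}\label{eq:e12}
e_1=(1-\mu)h+\frac{2\mu^2}{\mu+\sigma},\qquad e_2=\frac{(1-\mu)h+\sigma}{1-\mu+\sigma}.
\end{equation}
\end{theorem}

The two theorems are proved in Sections~\ref{sec:radius} and~\ref{sec:sphere}. We first derive the main result from them.

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $k=0$ a suffix tree solves the problem, so let $k\ge1$. By~\eqref{eq:gamma}, we can fix $\rho,\tau,c,e$ as in Theorem~\ref{th:radius} with $c<1+\eps$ and $e<\gamma(\eps)+\delta/2$. We may assume $\delta<1$.

To test a length $\ell$, divide the length-$\ell$ substrings of each string into $n^{\delta/5}$ batches of equal size. For each batch of $X$ and each batch of $Y$, compute the sketches of Lemma~\ref{lm:sketch} one coordinate at a time, retaining them only for these two batches. Apply Theorem~\ref{th:radius}, and check the returned pair, if any, letter by letter. The test takes $\tOh(n^{e+2\delta/5})$ time and $\Oh(n)+\tOh(n^{1-\delta/5})=\Oh(n)$ space. If $\ell\le\lcsk(X,Y)$, then with high probability it yields a \emph{witness}, that is, two length-$\ell$ substrings at distance at most $(1+\eps)k$.

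Now run a binary search. It maintains a length $\ell_1$ with a witness and a length $\ell_2>\ell_1$ for which none was found, starting from $0$ and $n+1$. With high probability $\ell_2>\lcsk(X,Y)$ throughout. Hence the witness for $\ell_1$ is a correct answer once $\ell_2=\ell_1+1$.

For item~1, take $\tau=0$ in~\eqref{eq:gamma} and let $\rho$ increase to $\eps/(1+\eps)$. Theorem~\ref{th:sphere} gives $E(\rho,0)\le2/(1+\rho)$, which tends to $1+1/(1+2\eps)$. Items~2 and~3 are proved in Section~\ref{sec:exponent}.
\end{proof}

For large $n$, the constant in the space bound does not depend on $\delta$, and in item~1 all other constants are computable from $\delta$. Letting $\delta$ tend to zero slowly therefore gives $n^{1+1/(1+2\eps)+o(1)}$ time in $\Oh(n)$ space.

\subsection{Proof of Theorem~\ref{th:radius}}\label{sec:radius}
Fix a pair $(x^*,y^*)\in A\times B$ with $\norm{x^*-y^*}\le1$. Call a point $o\in\R^d$ \emph{central} if
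\[\norm{x^*-o}^2+\norm{y^*-o}^2\le1/(1-\rho).\]
A central point lets us pass to \CP.

\begin{lemma}\label{lm:central}
Suppose that $|A|,|B|\le N$. Given a point $o$, in $\tOh(N^e)$ time and $\tOh(N)$ space we can run a search that, if $o$ is central, finds a pair with squared distance at most $c$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Translate $o$ to the origin. Fix $\eta>0$ such that $D=(1+2\eta)/(1-\rho)$ satisfies $(1-\tau)D\le c$. The \emph{class} of a point $x$ is the least multiple of $\eta$ greater than $\norm x^2$. There are $\Oh(1)$ pairs of classes $(\alpha,\beta)$ with $\alpha+\beta\le D$. For each of them, map the points $x\in A$ of class $\alpha$ and $y\in B$ of class $\beta$ to
\[x'=\tfrac1{\sqrt D}\big(\sqrt{D-\alpha-\beta},\ \sqrt2\,(\beta/\alpha)^{1/4}x\big),\qquad
y'=\tfrac1{\sqrt D}\big(\sqrt{D-\alpha-\beta},\ \sqrt2\,(\alpha/\beta)^{1/4}y\big).\]
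These vectors have norm at most $1$ because $2\sqrt{\alpha\beta}\le\alpha+\beta$. Extend them to unit vectors, using one new coordinate for $A$ and another for $B$, and solve $(\rho,\tau)$-\CP. We have
\[\ip{x'}{y'}=1-\frac{\norm{x-y}^2+r}{D},\qquad r=(\alpha-\norm x^2)+(\beta-\norm y^2)\in(0,2\eta].\]
So every acceptable pair has $\norm{x-y}^2\le(1-\tau)D\le c$. If $o$ is central, then the classes of $x^*$ and $y^*$ sum to at most $1/(1-\rho)+2\eta\le D$, and their images have inner product at least $1-(1+2\eta)/D=\rho$.
\end{proof}

Write $\hat x=(x-o)/\norm{x-o}$ for the direction of $x$ seen from $o$, chosen arbitrarily if $x=o$. A point that is not central is good for hashing.

\begin{lemma}\label{lm:noncentral}
If $o$ is not central, then $\ip{\hat x^*}{\hat y^*}\ge\rho$.
\end{lemma}
\begin{proof}
Take $o$ as the origin and let $S=\norm{x^*}^2+\norm{y^*}^2>1/(1-\rho)$. Then $2\ip{x^*}{y^*}\ge S-1>\rho S\ge2\rho\norm{x^*}\norm{y^*}$. In particular, neither vector is zero.
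\end{proof}

We now fix the constants. Choose $R_0>0$ with $R_0^2+(1+R_0)^2\le1/(1-\rho)$, so that every point within distance $R_0$ of $x^*$ is central. Choose $\kappa\in(0,\frac12]$ with $e/(1+\kappa)>2/(1+\rho)$. By Lemma~\ref{lm:filter}, for a small enough constant $q$ the numbers $L=L(q)$ and $p=q^{1/(1+\kappa)}$ satisfy
\begin{equation}\label{eq:contract}
5L(2p)^e\le1/2.
\end{equation}
Finally, let $M=\ceil{1/q}$. Algorithm~\ref{alg:search} keeps the invariant that $|A|,|B|\le N$ and that $A$ lies in the ball with centre $o$ and radius $R$. It starts with $N=n$, $o=0$, and $R=\Oh(1)$, and halts as soon as it finds a pair with squared distance at most $c$.

\begin{algorithm}[ht]
\caption{\textsc{Search}$(A,B,N,o,R)$}\label{alg:search}
\begin{algorithmic}[1]
\State \textbf{if} $N\le1/p$ or a list is empty \textbf{then} check all pairs and \textbf{return}\label{ln:brute}
\State Run the search of Lemma~\ref{lm:central}\label{ln:central}
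\State \textbf{if} $R\le R_0$ \textbf{then return}
\For{$i=1,\ldots,M$}
  \State Draw $y\in B$ uniformly, and remove $A_i=\{x\in A:\ip{\hat x}{\hat y}\ge\kappa\}$ from $A$
  \State \textsc{Search}$(A_i,B,N,o+\kappa R\hat y,R\sqrt{1-\kappa^2})$\label{ln:cluster}
\EndFor
\For{each of $L$ independent $q$-filters $v$}
  \State Let $A_v,B_v$ be the points of $A,B$ whose directions pass $v$
  \State Cut $A_v$ and $B_v$ into as few blocks as possible of size at most $N'=\ceil{pN}$
  \State \textsc{Search}$(A',B',N',o,R)$ for each block $A'$ of $A_v$ and each block $B'$ of $B_v$\label{ln:filter}
\EndFor
\end{algorithmic}
\end{algorithm}

Line~\ref{ln:cluster} preserves the invariant. Indeed, if $x\in A_i$ and $t=\norm{x-o}$, then $\norm{x-o-\kappa R\hat y}^2\le t^2-2\kappa^2Rt+\kappa^2R^2$. The right side is convex in $t$ and is at most $(1-\kappa^2)R^2$ at both $t=0$ and $t=R$. Also, $N'\le2pN<N/2$ in Line~\ref{ln:filter}, by~\eqref{eq:contract} and $q$ being small. The recursion thus has depth $\Oh(\log n)$ and uses $\tOh(n)$ space.

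\begin{lemma}\label{lm:search}
Algorithm~\ref{alg:search} takes $\tOh(n^e)$ expected time and succeeds with probability at least~$1/2$.
\end{lemma}
\begin{proof}
We show by induction that every call containing $x^*$ and $y^*$ succeeds with probability at least $1/2$. This is clear if it stops in Line~\ref{ln:brute}, and it follows from Lemma~\ref{lm:central} if $o$ is central. Otherwise $R>R_0$. Condition on the sets $A_i$. If $x^*$ lies in one of them, apply the induction hypothesis. If not, Lemmas~\ref{lm:noncentral} and~\ref{lm:filter} show that each filter sends both points to a common call with probability at least $2/L$. Each filter then independently leads to success with probability at least $1/L$, and $1-(1-1/L)^L\ge1/2$.

For the running time, we count the calls in Line~\ref{ln:filter}. Suppose that $x\in A$ has $\ip{\hat x}{\hat y}\ge\kappa$ for a fraction $f$ of the points $y\in B$. It survives the first loop with probability $(1-f)^M$, and $f(1-f)^M\le1/M\le q$. So in expectation at most $qN^2$ pairs with $\ip{\hat x}{\hat y}\ge\kappa$ remain. Each of these passes a filter with probability at most $q$, and each other pair passes with probability at most $p^2$. As $q\le p$, we obtain $\Ex|A_v|,\Ex|B_v|\le N'$ and $\Ex[|A_v||B_v|]\le2N'^2$. The expected number of calls per filter is at most
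\[\Ex\big[(1+|A_v|/N')(1+|B_v|/N')\big]\le5.\]

Let $T_j(N)$ be the largest expected time of a call whose radius is at most $R_0$ after $j$ reductions. For some $C=\tOh(1)$ we have $T_0(N)\le CN^e$, and $T_j(N)\le CN^e$ for $N\le1/p$. In the remaining cases,
\[T_j(N)\le CN^e+M\,T_{j-1}(N)+5L\,T_j(N').\]
By~\eqref{eq:contract} and induction, $T_j(N)\le C_jN^e$, where $C_0=C$ and $C_j=2(C+MC_{j-1})$. The initial call has $j=\Oh(1)$.
\end{proof}

Theorem~\ref{th:radius} follows by aborting slow runs and repeating $\Oh(\log n)$ times.

\subsection{Proof of Theorem~\ref{th:sphere}}\label{sec:sphere}
Fix a close pair $(x^*,y^*)$. We begin by distributing the points into buckets. This step makes sense for any $\mu\in[0,1)$, with $m=n^\mu$ and $\theta=2(1-\mu)/(1+\tau)$.

Let $J=\ceil{\sqrt{\log n}}$, $q=n^{-(1-\mu)(1+\tau)/J}$, and $L=L(q)=n^{o(1)}$. Label the edges of a complete $L$-ary tree of height $J$ with independent $q$-filters. The \emph{bucket} of a leaf $u$ consists of the lists $A_u,B_u$ of the points that pass all filters on the path to $u$.

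\begin{lemma}\label{lm:buckets}
There are $n^{(1-\mu)h+o(1)}$ buckets. They can be generated one by one in $\tOh(n)$ space and $\tOh(m\cdot n^{(1-\mu)h+o(1)})$ total expected time. Moreover:
\begin{enumerate}[1)]
\item with probability at least $1/2$, some bucket contains both $x^*$ and $y^*$;
\item $\Ex|A_u|,\Ex|B_u|\le m$ for every leaf $u$;
\item a pair with inner product $z\le\tau$ lies in a given bucket with probability at most $(m/n)^2\,n^{-\theta(\tau-z)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:filter}, there are $L^J=n^{(1-\mu)h+o(1)}$ leaves, and $\Ex|A_u|,\Ex|B_u|\le nq^J\le m$. A depth-first traversal stores $\Oh(J)$ lists. Since $Lq\ge1$, its expected cost is $\tOh(\sum_{i<J}L^{i+1}(1+2nq^i))=\tOh(L^{J+1}m)$. The first item follows by induction on the height, as $1-(1-\frac2L\cdot\frac12)^L\ge\frac12$. The probability in the third item is at most $q^{2J/(1+z)}=n^{-2(1-\mu)(1+\tau)/(1+z)}$, and $\frac{1+\tau}{1+z}\ge1+\frac{\tau-z}{1+\tau}$.
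\end{proof}

For $\mu=0$, a bucket holds at most one far pair in expectation. Scanning the pairs of the buckets until an acceptable one turns up proves $E(\rho,\tau)\le h$.

From now on, $(\mu,\sigma)$ is feasible, $Q$ is the polynomial of Definition~\ref{def:feasible}, and $E=E(\rho,\tau)$. Put $g=m/s$, so that $s^2\le g\le\sqrt n$. Define the \emph{weight} of a pair by
\[\psi(x,y)=\min\big\{1,\ (|Q(\ip xy)|+1)^4/s^2\big\}\in[s^{-2},1].\]
The weight measures how much the pair can disturb the search for $(x^*,y^*)$. The bucket containing $(x^*,y^*)$ may have far more than the average weight, and that weight may be concentrated on a few points. We therefore need a routine that works on every input and whose cost is linear in the total weight.

\begin{lemma}\label{lm:block}
Let $\beta=\max\{2\mu^2/(\mu+\sigma),\ \sigma+(\mu-\sigma)E\}$, and let $\delta>0$ be a constant. Let $A',B'$ be lists of at most $m$ unit vectors whose pairs have total weight $W$. There is an algorithm that uses $\tOh(n)$ space, takes $\tOh((1+W/g^2)\,n^{\beta+\delta})$ time with high probability, and finds an acceptable pair with probability at least $1/3$ if $(x^*,y^*)\in A'\times B'$.
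\end{lemma}
\begin{proof}
Note that $ms\le g^2\le n^\beta$. Using~\eqref{eq:sampling} with $\tOh(s^2)$ samples, compute $\tilde W$ with $W\le\tilde W\le4(W+g^2)$. Put $G=\max\{8g,\tilde W^{1/2}\}$. Then $W\le G^2$ and $(G/g)^2=\Oh(1+W/g^2)$.

For a point $x$ of either list, let $W_x$ be the total weight of the pairs containing it. With $\tOh(s)$ samples per point, compute $\tilde W_x$ with $W_x\le\tilde W_x\le4(W_x+g)$. All the estimates are correct with high probability, and we assume that they are. Call $x$ \emph{heavy} if $\tilde W_x>G$, and \emph{light} otherwise.

\medskip\noindent\textit{Heavy points.}
A heavy point has $W_x>G/4-g\ge G/8$, so each list has at most $8G$ of them. Cut the heavy points of $A'$ into $\Oh(G/g)$ parts of size at most $g$, and cut all of $B'$ into $\Oh(s)$ such parts. By the definition of $E$, we can solve \CP on each pair of parts in $\tOh(g^{E+\delta})$ time. Do the same with the lists exchanged. This takes $\tOh((G/g)\,s\,g^{E+\delta})=\tOh((G/g)\,n^{\beta+\delta})$ time. It succeeds with probability at least $1/2$ if $x^*$ or $y^*$ is heavy.

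\medskip\noindent\textit{Light points.}
Apply Lemma~\ref{lm:features} with $M=(ms)^{1/8}$, as (Q1) permits. After padding with zeros, its maps have a dimension $w$ with $\sqrt{ms}\le w^2=\tOh(\sqrt{ms})$. Assume that its guarantee holds, and define
\[K(x,y)=\ip{\varphi(x)}{\varphi'(y)}^2=\ip{\varphi(x)^{\otimes2}}{\varphi'(y)^{\otimes2}}.\]
By (Q2), $K(x^*,y^*)\ge(2\sqrt s-1)^2\ge s$. Every pair of weight less than $1$ has $K(x,y)^2\le s^2\psi(x,y)$.

Let $\Gamma=\ceil{G\log^2n}$. Give each point $x$ of either list a uniform \emph{group} $f(x)\in\{1,\ldots,\Gamma\}$ and a uniform sign $a_x\in\{\pm1\}$, all independently. The \emph{label} of a pair is the concatenation of the binary indices of its two points. The pairs whose label has a $1$ at position $t$ form a product $A_t\times B_t$. For each of the $\Oh(\log n)$ positions $t$, compute the $\Gamma\times\Gamma$ matrix
\begin{equation}\label{eq:Z}
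Z_t[i,j]=\Big\langle\sum_{x\in A_t,\,f(x)=i}a_x\,\varphi(x)^{\otimes2},\ \sum_{y\in B_t,\,f(y)=j}a_y\,\varphi'(y)^{\otimes2}\Big\rangle.
\end{equation}
For each cell $(i,j)$, form the bit string that has a $1$ at position $t$ exactly when $|Z_t[i,j]|\ge s/2$. If it is the label of an acceptable pair, output that pair.

Suppose that $x^*$ and $y^*$ are light. Let $\mathcal C$ be the set of the other pairs that fall into the cell $(f(x^*),f(y^*))$. A pair sharing a point with $(x^*,y^*)$ does so with probability $1/\Gamma$, and any other pair with probability $1/\Gamma^2$. Hence
\[\Ex\sum_{(x,y)\in\mathcal C}\psi(x,y)\le\frac{2G}\Gamma+\frac W{\Gamma^2}\le\frac3{\log^2n}.\]
In particular, with probability $1-o(1)$ no pair in $\mathcal C$ has weight $1$. Let $N_t$ be the sum of $a_xa_yK(x,y)$ over the pairs of weight less than $1$ in $\mathcal C\cap(A_t\times B_t)$. The products $a_xa_y$ of distinct pairs are uncorrelated, so $\Ex N_t^2\le3s^2/\log^2n$. By Chebyshev's inequality and a union bound, with probability $1-\Oh(1/\log n)$ we have $|N_t|<s/2$ for all $t$. On these events, the entry of $Z_t$ in our cell is $N_t\pm K(x^*,y^*)$ if $(x^*,y^*)\in A_t\times B_t$, and $N_t$ otherwise. The cell therefore reveals the label of $(x^*,y^*)$.

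\medskip\noindent\textit{Computing the matrices.}
We process the cells in $\tOh((G/g)^2)$ tiles of size $g\times g$, one tile at a time. Let $b=\frac{\mu+\sigma}{2(\mu-\sigma)}\in[\frac12,1]$. Then $w^2=\tOh(g^b)$ and
\[g^{1+b+1/(4b)}=g^{(1+2b)^2/(4b)}=n^{2\mu^2/(\mu+\sigma)}\le n^\beta.\]
Once the sums in~\eqref{eq:Z} are known, a tile of $Z_t$ is the product of a $g\times w^2$ matrix and a $w^2\times g$ matrix. By Theorem~\ref{th:mm}, this takes $\tOh(n^{\beta+\delta})$ time.

To obtain the sums, cut the $g$ groups on one side of the tile into chunks of at most $s$ points. At most $g+m/s=2g$ chunks are needed. For a chunk of $A_t$, the sum of the matrices $a_x\varphi(x)\varphi(x)^{\top}$ is the product of a $w\times s$ matrix and an $s\times w$ matrix, and likewise for $B_t$. Since $w\ge(ms)^{1/4}\ge s$, it splits into $\Oh((w/s)^2)$ square products of size $s$, which cost $\Oh(w^2s^{1/4+\delta})$ in total. Evaluating the maps on the chunk takes $\tOh(sw)=\tOh(w^2)$ time. All chunks together thus cost $\tOh(g^{1+b}s^{1/4+\delta})=\tOh(n^{\beta+\delta})$, because $s\le g$ and $b\le1$.

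Checking one pair per cell takes $\tOh(g^2)$ time per tile. The space needed for a tile is $\tOh(g^2)=\tOh(n)$.
\end{proof}

We can now finish the proof of Theorem~\ref{th:sphere}. Generate the buckets of Lemma~\ref{lm:buckets}. In each bucket $u$, first test $\Theta(s^2\log n)$ random pairs and halt if one is acceptable. Otherwise cut $A_u$ and $B_u$ into as few blocks as possible of at most $m$ points, and apply Lemma~\ref{lm:block} to every pair of blocks. This finds an acceptable pair with probability at least $1/6$.

Let $W_u$ be the total weight of the pairs in bucket $u$, and $F_u$ that of its far pairs. With high probability, every bucket that gets past the random test has at most $|A_u||B_u|/(2s^2)$ acceptable pairs. All weights lie in $[s^{-2},1]$, so these pairs carry at most half of $W_u$. Thus $W_u\le2F_u$. The lower bound on the weights also gives $|A_u||B_u|/m^2\le W_u/g^2$. The bucket has at most $(1+|A_u|/m)(1+|B_u|/m)$ pairs of blocks, and their weights sum to $W_u$. With high probability, it is therefore processed in time
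\begin{equation}\label{eq:bucket}
\tOh\Big(\Big(1+\frac{|A_u|+|B_u|}m+\frac{F_u}{g^2}\Big)\,n^{\beta+\delta}\Big).
\end{equation}
By (Q3), a far pair with inner product $z$ satisfies
\[s^2\psi(x,y)\le8\min\{Q(z)^4,s^2\}+8\le16\,n^{\theta(\tau-z)}.\]
This growth is cancelled by the decay in Lemma~\ref{lm:buckets}, which gives $\Ex F_u\le n^2\cdot(m/n)^2\cdot16/s^2=16g^2$. The inner bracket in~\eqref{eq:bucket} thus has expectation $\Oh(1)$.

By Markov's inequality, we can abort the algorithm after $\tOh(n^{(1-\mu)h+\beta+2\delta})$ steps and still succeed with constant probability. Since $\delta$ is arbitrary,
\[E\le(1-\mu)h+\max\Big\{\frac{2\mu^2}{\mu+\sigma},\ \sigma+(\mu-\sigma)E\Big\}.\]
If the first term attains the maximum, this says $E\le e_1$. Otherwise, solving for $E$ gives $E\le e_2$. \qed

\section{Evaluating the exponent}\label{sec:exponent}
It remains to prove items~2 and~3 of Theorem~\ref{th:main}. By~\eqref{eq:gamma} and Theorem~\ref{th:sphere},
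\begin{equation}\label{eq:final}
\gamma(\eps)\le\max\Big\{\frac2{1+\rho},\,e_1,\,e_2\Big\}
\end{equation}
whenever $1-\tau<(1+\eps)(1-\rho)$ and $(\mu,\sigma)$ is feasible for $(\rho,\tau)$.

\subparagraph*{Laguerre polynomials.}
The Laguerre polynomial $\mathcal L_t(v)=\sum_{j=0}^t\binom tj(-v)^j/j!$ satisfies $|\mathcal L_t(v)|\le\exp(v/2)$ for all $v\ge0$~\cite[Section~7.21]{Sze75}. For $v>0$, let $u\in(0,1)$ solve $u^2=v(1-u)$, and define
\[\Lambda(v)=u-\ln(1-u).\]

\begin{lemma}\label{lm:laguerre}
Let $0<3\sigma\le\mu$, $\mu-\sigma\le\frac12$, and $\theta=2(1-\mu)/(1+\tau)$. The pair $(\mu,\sigma)$ is feasible for $(\rho,\tau)$ if, for some $\xi>0$,
\begin{equation}\label{eq:lag}
P_1:=\frac\theta\xi\,\Lambda\big(\xi(\rho-\tau)\big)>\sigma\qquad\text{and}\qquad P_2:=\frac{4\theta}\xi\,\Lambda\big(\xi(1+\tau)\big)<\mu+\sigma.
\end{equation}
\end{lemma}
\begin{proof}
For fixed $v>0$, all $t+1$ terms of $\mathcal L_t(-tv)$ are positive. By Stirling's formula, the logarithm of the term $j=ut$ is
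\[t\big(-2u\ln u-(1-u)\ln(1-u)+u+u\ln v\big)+\Oh(\log t).\]
The bracket is concave in $u$. It is largest when $u^2=v(1-u)$, where it equals $\Lambda(v)$. Hence $\mathcal L_t(-tv)=\exp(t\Lambda(v)+o(t))$.

Take $t=\lfloor\theta\ln n/(2\xi)\rfloor$ and $Q(z)=\mathcal L_t(t\xi(\tau-z))$. Submultiplicativity gives $\norm Q_1\le\mathcal L_t(-t\xi(1+\tau))$, so $\norm Q_1^8\le n^{P_2+o(1)}$, and (Q1) holds. On $[\tau,1]$ the polynomial $Q$ is positive and increasing, and $Q(\rho)^2=n^{P_1+o(1)}$. This gives (Q2). Finally, for $z\le\tau$ we have $Q(z)^4\le\exp(2t\xi(\tau-z))\le n^{\theta(\tau-z)}$, which gives (Q3).
\end{proof}

\subparagraph*{All $\eps<1/2$.}
We first work at the boundary point $\tau=0$, $\rho=\eps/(1+\eps)<\frac13$. There $h=2/(1+\rho)$ is the hashing exponent. Fix $\zeta\in(\rho,\frac13)$, so that $4\zeta/(1+\zeta)<1$. As $v\to\infty$ we have $\Lambda(v)=\ln v+\Oh(1)$, so $\Lambda(\xi\rho)/\Lambda(\xi)\to1$ as $\xi\to\infty$. For every large $\xi$, we can therefore pick $r$ with
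\[\frac{\zeta}{\Lambda(\xi\rho)}<r<\frac{1+\zeta}{4\Lambda(\xi)}.\]
Define $\mu$ by $\mu/(1-\mu)=2/(\xi r)$, and let $\sigma=\zeta\mu$. Then $\theta/\xi=r\mu$, so~\eqref{eq:lag} holds. Moreover $\xi r\to\infty$, so we can fix $\xi$ with $\mu\le\frac12$. Since $\zeta>\rho$ and $h>1$,
\[e_1=(1-\mu)h+\mu\cdot\frac2{1+\zeta}<h,\qquad e_2=\frac{(1-\mu)h+\sigma}{1-\mu+\sigma}<h.\]
Now keep $\xi,\mu,\sigma$ fixed, increase $\rho$ by a small $\eta>0$, and set $\tau=2\eta$. Then $1-\tau<(1+\eps)(1-\rho)$, and $2/(1+\rho)$ drops below the hashing exponent. By continuity, for small $\eta$ the inequalities~\eqref{eq:lag} still hold, and $e_1,e_2$ stay below the hashing exponent. So~\eqref{eq:final} gives $\gamma(\eps)<1+1/(1+2\eps)$.

\subparagraph*{Numerical values.}
Each column of Table~\ref{tb:param} satisfies $1-\tau<(1+\eps)(1-\rho)$ and the hypotheses of Lemma~\ref{lm:laguerre}. Substituting it into~\eqref{eq:final} gives the corresponding entry of Table~\ref{tb:intro}. This completes the proof of item~2.

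\begin{table}[ht]
\centering
\begin{tabular}{|r|c|c|c|c|}
\hline
$\eps$ & 0.01 & 0.05 & 0.1 & 0.2\\
\hline
$\rho$ & 0.033 & 0.078 & 0.115 & 0.175\\
$\tau$ & 0.0234 & 0.032 & 0.027 & 0.0101\\
$\mu$ & 0.524 & 0.554 & 0.574 & 0.397\\
$\sigma$ & 0.029 & 0.059 & 0.078 & 0.0768\\
$\xi$ & 30 & 24 & 21 & 50\\
\hline
$\Lambda(\xi(\rho-\tau))\approx$ & 0.9421 & 1.6424 & 1.9916 & 3.2186\\
$\Lambda(\xi(1+\tau))\approx$ & 4.4559 & 4.2484 & 4.1155 & 4.9415\\
$P_1\ge$ & 0.0292 & 0.0591 & 0.0786 & 0.07684\\
$P_2\le$ & 0.5528 & 0.6122 & 0.6505 & 0.4721\\
\hline
$2/(1+\rho)\le$ & 1.937 & 1.856 & 1.794 & 1.703\\
$e_1\le$ & 1.937 & 1.856 & 1.796 & 1.703\\
$e_2\le$ & 1.926 & 1.808 & 1.712 & 1.639\\
\hline
\end{tabular}
\caption{Parameters behind Table~\ref{tb:intro}. The values of $\rho,\tau,\mu,\sigma,\xi$ are exact.}
\label{tb:param}
\end{table}

\begin{remark}\label{rem:omega}
Going below the hashing exponent does not depend on Theorem~\ref{th:mm}. Replace (Q1) by $\norm Q_1^4\le g$, and take $M=g^{1/4}$ in Lemma~\ref{lm:block}. A tile then costs $\tOh(g^{\omega+\delta}+g^2s^{\omega-2+\delta})$, so the term $2\mu^2/(\mu+\sigma)$ in $e_1$ becomes $\omega(\mu-\sigma)$. The upper bound on $r$ above becomes $(1-\zeta)/(2\Lambda(\xi))$, which again allows every $\zeta<\frac13$. The argument thus goes through whenever $2\omega/3<1+1/(1+2\eps)$, that is, for $\eps<(3-\omega)/(2\omega-3)$. For $\omega<2.372$ this covers all $\eps\le0.36$.
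\end{remark}

\subparagraph*{Small $\eps$.}
Let $\eps$ be sufficiently small, and put
\[\mu=\tfrac12,\qquad\rho=\sigma=\frac{\eps^{1/3}}{7\ln^{2/3}(1/\eps)},\qquad\tau=\rho-\frac\eps2.\]
Then $\tau\ge0$, $1-\tau<(1+\eps)(1-\rho)$, $\theta\ge\frac12$, and $3/\sigma\le1/\eps$. Let $T_t$ be the Chebyshev polynomial of degree $t=\lfloor\ln n/(16\ln(3/\sigma))\rfloor$, and let $Q(z)=T_t(1+\frac{z-\tau}{2\sigma})$.

The argument of $T_t$ is a polynomial of norm at most $1/\sigma$. The recurrence $T_{j+1}(v)=2vT_j(v)-T_{j-1}(v)$ therefore gives $\norm Q_1\le(3/\sigma)^t\le n^{1/16}$, which implies (Q1).

For $v\in[0,1]$ we have $1+v\ge\cosh\sqrt v$, and so $T_t(1+v)\ge\frac12\exp(t\sqrt v)$. As $T_t$ increases on $[1,\infty)$, it follows that $Q(z)^2\ge\frac14\exp(t\sqrt{\eps/\sigma})$ for $z\ge\rho$. Our choice of $\sigma$ ensures $256\,\sigma^3\ln^2(3/\sigma)<\eps$, that is, $\sqrt{\eps/\sigma}>16\,\sigma\ln(3/\sigma)$. This yields (Q2).

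For $z\in[\tau-4\sigma,\tau]$ we have $|Q(z)|\le1$, and for smaller $z$ we have $n^{\theta(\tau-z)}\ge n^{2\sigma}=s^2$. So (Q3) holds as well.

Finally, $h\le2$ gives $e_1\le1+\frac1{1+2\sigma}$ and $e_2\le\frac{2+2\sigma}{1+2\sigma}$. All three terms in~\eqref{eq:final} are thus at most $2-\sigma$, which proves item~3.

\section{Proof of Fact~\ref{fact:bulb}}\label{sec:bulb}
Gourdel et al.~\cite{GKRS20} encode a closest pair instance by concatenating its vectors with padding. We follow their approach, and use a larger alphabet to shorten the argument.

Let $U_1,U_2,\ldots$ and $V_1,V_2,\ldots$ be two lists of at most $N$ binary strings of length $d$, and let $(1+\eps)k<d$. Take strings $F,F'$ of length $d$ that together consist of $2d$ distinct new letters, and two further letters $\#$ and $\$$, the \emph{separators}. Define
\[X=\#^{3d}\,FU_1F'\,\#^{3d}\,FU_2F'\,\#^{3d}\cdots,\qquad Y=\$^{3d}\,FV_1F'\,\$^{3d}\,FV_2F'\,\$^{3d}\cdots.\]

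\begin{lemma}\label{lm:gadget}
If $\HD(U_i,V_j)\le k$ for some $i,j$, then from any solution to \kApproxLCS for $X,Y$ we can obtain, in $\Oh(Nd)$ time, a pair with $\HD(U_{i'},V_{j'})\le(1+\eps)k$.
\end{lemma}
\begin{proof}
The blocks $FU_iF'$ and $FV_jF'$ show that $\lcsk(X,Y)\ge3d$. Let $S_1$ be the length-$3d$ prefix of the solution, and let $S_2$ be a substring of $Y$ with $\HD(S_1,S_2)\le(1+\eps)k<d$. Each of $S_1,S_2$ meets at most one block. Every separator causes a mismatch, so $S_1$ contains more than $2d$ letters of one block $FU_{i'}F'$. These include all of $U_{i'}$ and more than $d$ letters of $F$ and $F'$. At least one of the latter is matched in $S_2$. The new letters are distinct, so the block is exactly aligned with a block $FV_{j'}F'$. Hence $\HD(U_{i'},V_{j'})\le(1+\eps)k$. We read $U_{i'}$ from $S_1$ and find a partner for it by scanning the second list.
\end{proof}

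Given a light bulb instance, split its strings at random into two lists. This separates the planted pair with probability $1/2$. Fix $\rho'$ with $\eps/(1+\eps)<\rho'<\rho$, and let $k=\lfloor(1-\rho')d/2\rfloor$. Since $(1+\eps)(1-\rho')<1$, we have $(1+\eps)k\le(\frac12-\Omega(1))d$. For $d=C\log N$ with $C$ large, Hoeffding's inequality shows that, with high probability, the planted pair is at distance at most $k$ and all other pairs are at distance more than $(1+\eps)k$. Lemma~\ref{lm:gadget} then recovers the planted pair from an instance of length $\Oh(N\log N)$. Repeating with $\Oh(\log N)$ random splits proves Fact~\ref{fact:bulb}. \qed

\end{document}
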